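\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Pre}{\mathrm{PrePer}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Iterated Preimages and Extensions of Hilbertian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarden's Kuykian conjecture, now a theorem, says that every field between a Hilbertian field and the torsion field of an abelian variety over it is Hilbertian. We settle the corresponding question for iterated preimages on the projective line over number fields and over function fields of characteristic zero. The answer is positive for every rational map of degree at least two, and even for every semigroup generated by finitely many such maps. Over function fields it is also positive for preperiodic points. Over a general Hilbertian field the answer is negative.
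\end{abstract}

\maketitle

\section{Introduction}

Jarden \cite{J10} conjectured that for an abelian variety $A$ over a Hilbertian field $K$, all fields between $K$ and $K(A_{\tor})$ are Hilbertian. In arithmetic dynamics the role of division points is played by iterated preimages, so his conjecture has the following counterpart.

\begin{question*}
Let $K$ be a Hilbertian field, $f\in K(z)$ a rational map of degree at least $2$, and $\alpha\in\PP(K)$. Let $L$ be generated over $K$ by all solutions of $f^{n}(z)=\alpha$, $n\geq0$. Is every field between $K$ and $L$ Hilbertian?
\end{question*}

Jarden established his conjecture for number fields, and Bary-Soroker, Fehm, and Wiese \cite{BFW16} established it in general. Their proof rests on the structure of linear groups of bounded dimension. In the Question, $\Gal(L/K)$ is a group of automorphisms of a rooted tree. Every countably based pro-$2$ group acts faithfully on the binary tree, and for most pairs $(f,\alpha)$ the group $\Gal(L/K)$ is not known; see \cite{Jo13}. We have not found the Question treated in the literature, although the postcritically finite case over a number field follows at once from known results, as recalled below.

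We answer it positively for number fields and for function fields of characteristic zero, without any information on the size of $\Gal(L/K)$. Call a field \emph{classical} if it is a number field or a function field of one variable over a field $k$ of characteristic zero. Since $k$ is arbitrary, this includes function fields of several variables, and so all finitely generated fields of characteristic zero. A \emph{prime} of a classical field is a non-archimedean place, taken to be trivial on $k$ in the second case. We work with the following class of extensions.

\begin{definition}\label{def}
An algebraic extension $L$ of a classical field $K$ is \emph{piecewise unramified} if for every finite Galois extension $K'/K$ there are a finite extension $E/K'$ and Galois extensions $L_{1},\dots,L_{s}$ of $E$ such that
\begin{enumerate}
\item $L\subseteq L_{1}\cdots L_{s}$, and
\item for each $i$, infinitely many primes of $E$ are unramified in $L_{i}$ and lie over primes of $K$ that split completely in $K'$.
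\end{enumerate}
\end{definition}

\begin{rem}\label{rem}
It is enough to check the condition for all sufficiently large $K'$. Subextensions and finite composita of piecewise unramified extensions are again piecewise unramified. The primes in (2) may depend on $i$, so it is possible that every prime of $K$ ramifies in $L$.
\end{rem}

Here are some examples over a number field $K$.
\begin{enumerate}
\item An extension ramified at only finitely many primes is piecewise unramified. This covers the iterated preimage fields of postcritically finite maps \cite{AHM05,BIJ17}. Their Galois groups are small, so their intermediate fields are Hilbertian by \cite[Lemma 4]{J10}.
\item For each $m$, the compositum of all finite extensions of $K$ ramified at no more than $m$ primes is piecewise unramified (see the proof of Corollary \ref{few}). Every prime ramifies in it when $m\geq[K:\Q]$.
\item In particular, $K(A_{\tor})/K$ is piecewise unramified for every abelian variety $A$ over $K$.
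\end{enumerate}

Given $f_{1},\dots,f_{r}\in K(z)$ and $S\subseteq\PP(K)$, the \emph{backward orbit} of $S$ is the set of all $\gamma\in\PP(\bar K)$ such that $f_{j_{n}}\circ\cdots\circ f_{j_{1}}(\gamma)\in S$ for some $n\geq0$ and some $j_{1},\dots,j_{n}$. We write $\Pre(f)$ for the set of preperiodic points of $f$ in $\PP(\bar K)$. We prove:

\begin{theorem*}
Let $K$ be a classical field and let $f_{1},\dots,f_{r}\in K(z)$ have degree at least $2$. Let $\OO$ be the backward orbit of a finite subset of $\PP(K)$. Then every field between $K$ and $K(\OO)$ is Hilbertian. If $K$ is a function field, the same holds after adjoining $\Pre(f_{1}),\dots,\Pre(f_{r})$ as well.
\end{theorem*}

For instance, fix finitely many rational numbers and adjoin to $\Q$ all values of all the nested radicals
\[
\sqrt{a_{1}+\sqrt{a_{2}+\cdots+\sqrt{a_{n}}}}
\]
with the $a_{i}$ among them. Then every subfield of the resulting field is Hilbertian.

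Some hypothesis on $K$ is needed. In contrast with Jarden's conjecture, the Question has a negative answer over a suitable Hilbertian field, already for $f=z^{2}+1$ and $\alpha=0$ (Theorem \ref{counter}). Hilbertian fields with a different arboreal pathology were constructed by Dittmann and Kadets \cite{DK22}. We do not settle the case of preperiodic points over a number field, and we do not treat positive characteristic. Our method also extends Jarden's theorem for number fields to infinite families of abelian varieties of unbounded dimension (Corollary \ref{few}).

The proof has two parts. First we show that every intermediate field $M$ of a piecewise unramified extension is Hilbertian. If each $ML_{i}/L_{i}$ is infinite, we use a variant of Haran's diamond theorem \cite{H99}, proved by his wreath product method. Otherwise $M$ lies in a finite extension of one $L_{i}$, and we choose specializations that ramify where this extension does not. The division into a diamond case and a single-factor case appears, for direct products, in \cite{J10} and \cite{T13}.

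Second, we show that $K(\OO)/K$ is piecewise unramified. For a single map, primes modulo which a forward orbit avoids a given point were constructed in \cite{BGH13}. For several maps we do not know whether even one prime is unramified in $K(\OO)$. We avoid this issue by cutting $\OO$ where it leaves a finitely generated field containing the critical points. This produces finitely many pieces, each with its own unramified primes.

All fields have characteristic zero, and $\Gal(K)$ denotes the absolute Galois group. ``Almost all'' means all but finitely many. Classical fields are Hilbertian. Their primes are discrete, and a finite extension is unramified at almost all of them. We use three further facts.

\begin{itemize}
\item[(H1)] A field $M$ is Hilbertian if for every absolutely irreducible $h\in M[T,X]$ with $\deg_{X}h\geq2$ there are infinitely many $a\in M$ such that $h(a,X)$ is irreducible over $M$ \cite[Thm. 1.1]{BS08}.
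\item[(H2)] Let $K$ be Hilbertian, let $E/K$ be finite, and let $g\in E[T_{1},\dots,T_{n},X]$ have distinct roots as a polynomial in $X$. For all $\mathbf a$ in some Hilbert subset of $K^{n}$, specialization identifies the Galois group of $g$ over $E(\mathbf T)$ with that of $g(\mathbf a,X)$ over $E$, as permutation groups of the roots \cite[Cor. 12.2.3, Lemma 13.1.1]{FJ08}. Hilbert subsets are Zariski dense.
\item[(H3)] Let $K$ be Hilbertian and let $v_{1},\dots,v_{m}$ be inequivalent discrete valuations of $K$. If $U_{i}\subseteq K$ is nonempty and $v_{i}$-open for each $i$, then every Hilbert subset of $K$ has infinitely many elements in $U_{1}\cap\dots\cap U_{m}$ \cite[Lemma 3.4]{G78}.
\end{itemize}

\section{Results}

Our first result is a form of the diamond theorem with any finite number of factors, which need only be Galois over a finite extension of the base field.

\begin{proposition}\label{diamond}
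Let $K$ be Hilbertian, let $E/K$ be finite, and let $L_{1},\dots,L_{s}$ be Galois extensions of $E$. Suppose that $K\subseteq M\subseteq L_{1}\cdots L_{s}$ and that $ML_{i}/L_{i}$ is infinite for every $i$. Then $M$ is Hilbertian.
\end{proposition}

\begin{proof}
Let $h\in M[T,X]$ be as in (H1). Adjoining the coefficients of $h$ to $K$, $E$, and the $L_{i}$ preserves the hypotheses, so assume $h\in K[T,X]$. Choose a finite extension $M_{1}$ of $K$ in $M$ with $[M_{1}L_{i}:L_{i}]\geq2^{s}$ for all $i$. Let $D$ be the Galois closure of $M_{1}E/K$. Let $\Omega$ be the set of $K$-embeddings $M_{1}\to D$, and let $\iota\in\Omega$ be the inclusion. The orbit of $\iota$ under $\Gal(L_{i})$ has at least $2^{s}$ elements.

Take a basis $c_{1},\dots,c_{n}$ of $M_{1}/K$ and put $t_{\omega}=\sum_{j}\omega(c_{j})T_{j}$ for $\omega\in\Omega$. The matrix $(\omega(c_{j}))$ is invertible, so the $t_{\omega}$ are algebraically independent generators of $D(\mathbf T)$ over $D$. Since $h$ is absolutely irreducible, $h(t_{\iota},X)$ stays irreducible when we adjoin to $D(\mathbf T)$ the roots of all $h(t_{\omega},X)$ with $\omega\neq\iota$. Apply (H2) to $\prod_{\omega}h(t_{\omega},X)$ over $D$ and put $a=\sum_{j}a_{j}c_{j}$. We obtain infinitely many $a\in M_{1}$ with the following property, where $R_{\omega}$ is the set of roots of $h(\omega a,X)$: these roots are simple, and the elements of $\Gal(D)$ that fix $R_{\omega}$ pointwise for all $\omega\neq\iota$ act transitively on $R_{\iota}$. Fix such an $a$.

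For $\delta\in\Gal(D)$, let $\supp\delta$ be the set of $\omega$ such that $\delta$ acts nontrivially on $R_{\omega}$. If $\nu\in\Gal(K)$, then $\nu R_{\omega}=R_{\nu\omega}$, so $\supp(\nu\delta\nu^{-1})=\nu\supp\delta$. Given $y,y'\in R_{\iota}$, we construct $\delta_{0},\dots,\delta_{s}\in\Gal(D)$ such that
\[
\delta_{i}y=y',\qquad|\supp\delta_{i}|\leq2^{i},\qquad\delta_{i}\in\Gal(L_{j})\ \text{ for }1\leq j\leq i.
\]
The element $\delta_{0}$ exists by the choice of $a$. Suppose that $\delta_{i-1}$ has been found. Its support has fewer than $2^{s}$ elements, so there is $\nu\in\Gal(L_{i})$ with $\nu^{-1}\iota\notin\supp\delta_{i-1}$. Set
\[
\delta_{i}=\delta_{i-1}\,\nu\,\delta_{i-1}^{-1}\,\nu^{-1}.
\]
The element $\nu\delta_{i-1}^{-1}\nu^{-1}$ lies in $\Gal(D)$, fixes $R_{\iota}$ pointwise, and has support of size at most $2^{i-1}$. This gives the first two conditions. The third holds because $\delta_{i-1}$ and $\nu$ lie in $\Gal(E)$, in which every $\Gal(L_{j})$ is normal.

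Now $\delta_{s}$ fixes $L_{1}\cdots L_{s}$, hence $M$, and maps $y$ to $y'$. Thus $h(a,X)$ is irreducible over $M$, and (H1) applies.
\end{proof}

The next lemma handles a single factor. It uses the principle that a specialization which meets a branch point transversally is ramified; see Beckmann \cite{B91}. We include a proof of the weak form that we need.

\begin{lemma}\label{ramify}
Let $K$ be classical and let $h\in\bar K[T,X]$ be irreducible with $\deg_{X}h\geq2$. There is a finite Galois extension $K'/K$, containing the coefficients of $h$, with the following property. Let $E/K'$ be finite and $N/E$ Galois. Suppose that infinitely many primes of $E$ are unramified in $N$ and lie over primes of $K$ that split completely in $K'$. Then $h(a,X)$ is irreducible over $N$ for infinitely many $a\in K$.
\end{lemma}

\begin{proof}
Choose $K'$ so large that the splitting field $\mathcal F$ of $h$ over $K'(T)$ is regular over $K'$ and all of its branch points are $K'$-rational. Put $G=\Gal(\mathcal F/K'(T))$. By regularity, $G$ is also the Galois group of $h$ over $E(T)$.

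Let $H$ be a proper normal subgroup of $G$, of index $n$. The affine line over $\bar K$ is simply connected, so $\mathcal F^{H}/K'(T)$ is ramified over some $b\in K'$, with index $e\geq2$ say. By the Chinese remainder theorem there is $y_{H}\in\mathcal F^{H}$, integral over $K'[T]$, with a simple zero at every prime over $T=b$. Write
\[
g_{H}(T,Y)=\prod_{\sigma\in G/H}(Y-\sigma y_{H})=Y^{n}+c_{1}(T)Y^{n-1}+\dots+c_{n}(T).
\]
Every $\sigma y_{H}$ has order $1/e$ in $T-b$. Hence $e$ divides $n$ and
\[
c_{j}(T)=(T-b)^{\lceil j/e\rceil}d_{j}(T),\qquad d_{j}\in K'[T],\qquad d_{n}(b)\neq0 .
\]

Among the given primes of $E$ choose one, $w=w_{H}$, which is unramified over $K$, at which $b$ and the coefficients of the $d_{j}$ are integral, and at which $d_{n}(b)$ is a unit. Normalize it by $w(E^{\times})=w(K^{\times})=\Z$. By complete splitting, $K$ is $w$-dense in $K'$. Therefore
\[
U_{H}=\{a\in K:w(a-b)=1\}
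\]
is nonempty and $w$-open. For $a\in U_{H}$ we have $w(c_{j}(a))\geq j/e$ for all $j$, with equality for $j=n$. By the Newton polygon, every root of $g_{H}(a,Y)$ has valuation $1/e$ under every extension of $w$. As $w$ is unramified in $N$,
\begin{equation}\label{noroot}
g_{H}(a,Y)\text{ has no root in }N\text{ when }a\in U_{H}.
\end{equation}

We may choose the finitely many $w_{H}$ over distinct primes of $K$. By (H2) and (H3), there are infinitely many $a\in\bigcap_{H}U_{H}$ such that the splitting field $E_{a}$ of $h(a,X)$ over $E$ has group $G$, acting transitively on the roots. For such an $a$, the prime $T=a$ is inert in $\mathcal FE/E(T)$, with residue field $E_{a}$. The residue of $y_{H}$ is then a root of $g_{H}(a,Y)$ in $E_{a}^{H}$.

The field $E_{a}\cap N$ is Galois over $E$, so it equals $E_{a}^{H}$ for a normal subgroup $H$ of $G$. By \eqref{noroot}, $H$ is not proper. Thus $E_{a}$ and $N$ are linearly disjoint over $E$, and $h(a,X)$ is irreducible over $N$.
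\end{proof}

\begin{proposition}\label{criterion}
Every intermediate field of a piecewise unramified extension $L/K$ is Hilbertian.
\end{proposition}

\begin{proof}
Suppose that an intermediate field $M$ is not Hilbertian, and choose $h\in M[T,X]$ for which the condition in (H1) fails. Take $K'$ from Lemma \ref{ramify}, and then $E,L_{1},\dots,L_{s}$ from Definition \ref{def}. By Proposition \ref{diamond}, $ML_{i}/L_{i}$ is finite for some $i$. Hence $M\subseteq N=L_{i}E_{1}$ for some finite Galois extension $E_{1}/E$. Almost every prime of $E$ that is unramified in $L_{i}$ is unramified in $N$. By Lemma \ref{ramify}, there are infinitely many $a\in K$ such that $h(a,X)$ is irreducible over $N$, hence over $M$. This contradicts the choice of $h$.
\end{proof}

\begin{corollary}\label{few}
Let $K$ be a number field and $m\geq0$. Let $L$ be generated over $K$ by the torsion points of all abelian varieties over $K$, of all dimensions, that have at most $m$ primes of bad reduction. Then every field between $K$ and $L$ is Hilbertian.
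\end{corollary}

\begin{proof}
Put $s=m+[K:\Q]+1$. For such an abelian variety $A$ and a prime power $\ell^{n}$, the field $K(A[\ell^{n}])$ is unramified outside the bad primes of $A$ and the primes over $\ell$ \cite[Thm. 1]{ST68}. So $L$ is a compositum of finite extensions, each ramified at fewer than $s$ primes.

Given $K'$, divide the primes of $K$ that split completely in $K'$ into $s$ disjoint infinite sets. Let $L_{i}$ be the maximal extension of $K$ unramified at the $i$th set; it contains $K'$. An extension ramified at fewer than $s$ primes lies in some $L_{i}$. Thus Definition \ref{def} holds with $E=K'$, and Proposition \ref{criterion} applies.
\end{proof}

We turn to backward orbits. The following consequence of the theory of heights allows us to cut a backward orbit into finitely many pieces.

\begin{lemma}\label{finite}
Let $F$ be finitely generated over $\Q$ and let $f_{1},\dots,f_{r}\in F(z)$ have degree at least $2$. Let $\OO$ be the backward orbit of a finite set $S\subseteq\PP(F)$. Then $\OO\cap\PP(F)$ is finite.
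\end{lemma}

\begin{proof}
If $F$ is a number field, let $\hgt$ be the logarithmic Weil height. Otherwise regard $F$ as a function field of one variable over a finitely generated field, and let $\hgt(\gamma)$ be the degree of the polar divisor of $\gamma$, with $\hgt(\infty)=0$. In both cases there is $C\geq0$ such that $\hgt(f_{j}(\gamma))\geq2\hgt(\gamma)-C$ for all $j$ and all $\gamma\in\PP(F)$ \cite[Ch. 4, Thm. 1.8]{L83}. Enlarge $C$ so that it bounds the heights of the points of $S$. By induction on the length of a path to $S$, every point of $\OO\cap\PP(F)$ has height at most $C$. For number fields, Northcott's theorem finishes the proof.

In the other case we use induction on the transcendence degree. Choose a finite set of more than $2C$ primes of $F$ at which all the $f_{j}$ have good reduction. At each of them, $\OO\cap\PP(F)$ reduces into the corresponding set for the reduced maps over the residue field, and that set is finite by induction. Two distinct points of height at most $C$ have the same reduction at no more than $2C$ primes. So $\OO\cap\PP(F)$ injects into a finite product of finite sets.
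\end{proof}

We will twice need the following notation. Let $K$ be a function field of one variable over $k$, let $K'/K$ be finite Galois, and let $Z\subseteq K'$ be finite. Choose $u\in K$ transcendental over $k$, and $x$ with $K'=k(u,x)$. After adding a power of $u$ to $x$, we may assume that $1,u,x$ are linearly independent over $\bar k$. Choose a finitely generated subfield $k_{0}$ of $k$ such that $x$ is algebraic over $k_{0}(u)$ and
\begin{equation}\label{model}
Z\subseteq F:=k_{0}(u,x).
\end{equation}
Almost every prime of $K'$ is unramified over $K$ and has residue field $k(\bar u,\bar x)$, where the bars denote residues. Since $u\in K$, it follows that
\begin{equation}\label{split}
\begin{gathered}
\text{almost every prime of $K'$ with $\bar x\in k(\bar u)$ lies over}\\
\text{a prime of $K$ that splits completely in $K'$.}
\end{gathered}
\end{equation}
For a valuation $w$ of a field containing $F$, we write $Fw$ for the residue field of $F$.

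\begin{lemma}\label{primes}
Let $K$ be classical, $K'/K$ finite Galois, and $Z\subseteq K'$ finite. There is a finitely generated subfield $F$ of $K'$, containing $Z$, with the following property. Let $\beta\notin F$ be algebraic over $F$, and let $E/K$ be a finite Galois extension containing $K'(\beta)$. Then there are infinitely many primes $w$ of $E$, lying over primes of $K$ that split completely in $K'$, such that the reduction of $\beta$ is not in $\PP(Fw)$.
\end{lemma}

\begin{proof}
If $K$ is a number field, take $F=K'$ and choose $\sigma\in\Gal(E/K')$ with $\sigma\beta\neq\beta$. By Chebotarev's theorem, infinitely many primes $w$ of $E$ are unramified over $K$ with Frobenius element $\sigma$. The primes of $K$ below them split completely in $K'$. For almost all of these $w$, the element $\beta$ is integral and $\sigma\beta-\beta$ is a unit. Then $\sigma$ fixes $Fw$ and moves $\bar\beta$.

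If $K$ is a function field, take $F$ as in \eqref{model}. Then $F(\beta)$ is a finite extension of the rational function field $k_{0}(x)$. Since $k_{0}$ is Hilbertian, there are infinitely many $c\in k_{0}$ such that the prime $x=c$ of $k_{0}(x)$ is inert in $F(\beta)$. For such a $c$, let $w$ be any prime of $E$ over the prime $x=c$ of $k(x)$. Then
\[
[F(\beta)w:Fw]=[F(\beta):F]>1.
\]
For almost all $c$, the minimal polynomial of $\beta$ over $F$ has $w$-integral coefficients and unit discriminant. In that case $F(\beta)w=Fw(\bar\beta)$, so $\bar\beta\notin Fw$. Finally $\bar x=c\in k$, so the splitting condition follows from \eqref{split}.
\end{proof}

\begin{lemma}\label{branch}
Let $E$ be classical and $F$ a subfield of $E$. Let $f_{1},\dots,f_{r}\in F(z)$ have degree at least $2$, with all critical points in $\PP(F)$. Let $\beta\in E$, and let $L_{\beta}$ be generated over $E$ by the backward orbit of $\beta$. Then almost every prime $w$ of $E$ with $\bar\beta\notin\PP(Fw)$ is unramified in $L_{\beta}$.
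\end{lemma}

\begin{proof}
Write $f_{j}=[P_{j}:Q_{j}]$ with coprime binary forms over $F$. The Jacobian determinant $J_{j}$ of $(P_{j},Q_{j})$ is nonzero and its zeros are the critical points of $f_{j}$. So it is a product of linear forms over $F$. For almost all $w$, the forms $P_{j},Q_{j}$ are integral with unit resultant, and these linear forms are integral with nonzero reduction. All zeros of $\bar J_{j}$ then lie in $\PP(Fw)$.

Fix such a $w$, extend it to $\bar E$, and let $I\subseteq\Gal(E)$ be the inertia group. Let $\Sigma$ be the set of points of $\PP(\bar E)$ that are fixed by $I$ and whose reduction is not in $\PP(Fw)$. We claim that $f_{j}^{-1}(\Sigma)\subseteq\Sigma$ for every $j$.

Let $\gamma=[\gamma_{0}:\gamma_{1}]\in\Sigma$, with integral coordinates of which one is a unit. The preimages of $\gamma$ are the zeros of $\Phi=\gamma_{1}P_{j}-\gamma_{0}Q_{j}$. Counted with multiplicity, they reduce to the zeros of the nonzero form $\bar\Phi$. Since $\bar f_{j}$ is defined over $Fw$ and $\bar\gamma\notin\PP(Fw)$, no zero of $\bar\Phi$ lies in $\PP(Fw)$. At a multiple zero of $\bar\Phi$ both partial derivatives would vanish, and hence so would $\bar J_{j}$. Therefore $\bar\Phi$ has simple zeros, and the preimages of $\gamma$ have distinct reductions. The group $I$ permutes these preimages and preserves their reductions, so it fixes each of them. This proves the claim.

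If $\bar\beta\notin\PP(Fw)$, then $\beta\in\Sigma$. Hence $I$ fixes the whole backward orbit of $\beta$.
\end{proof}

\begin{proposition}\label{orbit}
Let $K$ be classical and let $f_{1},\dots,f_{r}\in K(z)$ have degree at least $2$. Let $\OO$ be the backward orbit of a finite set $S\subseteq\PP(K)$. Then $K(\OO)/K$ is piecewise unramified.
\end{proposition}

\begin{proof}
Let $K'/K$ be a finite Galois extension over which the critical points of the $f_{j}$ are rational. Apply Lemma \ref{primes} to the set $Z$ consisting of the coefficients of the $f_{j}$, their finite critical points, and the finite points of $S$. Let $F$ be the resulting field. The set $\OO_{F}=\OO\cap\PP(F)$ is finite by Lemma \ref{finite}, and therefore so is
\[
B=\Bigl(\bigcup_{j}f_{j}^{-1}(\OO_{F})\Bigr)\smallsetminus\PP(F).
\]
Let $E$ be the Galois closure of $K'(B)/K$. For $\beta\in B$, let $L_{\beta}$ be generated over $E$ by the backward orbit of $\beta$. This is a Galois extension of $E$.

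If $\gamma\in\OO\smallsetminus\OO_{F}$, follow a path from $\gamma$ to $S$. The last point of this path outside $\PP(F)$ belongs to $B$. Hence $K(\OO)$ lies in the compositum of $E$ and the finitely many fields $L_{\beta}$. By Lemmas \ref{primes} and \ref{branch}, each $L_{\beta}$ satisfies condition (2) of Definition \ref{def}. If $B$ is empty, we use the single field $L_{1}=E$. It satisfies (2) because Lemma \ref{primes} shows in particular that infinitely many primes split completely in $K'$.
\end{proof}

For preperiodic points we use the density of structural stability, due to McMullen and Sullivan \cite[Thm. 7.1]{MS98}. It states that in a holomorphic family of rational maps of degree at least $2$, parametrized by a complex manifold, there is a dense open set of parameters on which the topological conjugacy class of the map is locally constant.

\begin{proposition}\label{preper}
Let $K$ be a function field of one variable over $k$, and let $f\in K(z)$ have degree at least $2$. Then $K(\Pre(f))/K$ is piecewise unramified.
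\end{proposition}

\begin{proof}
Given $K'$, we verify Definition \ref{def} with $E=K'$, $s=1$, and $L_{1}=K'(\Pre(f))$. Take $F=k_{0}(u,x)$ as in \eqref{model}, containing the coefficients of $f$. Let $V$ be a smooth curve over $\bar k_{0}$ with function field $F\bar k_{0}$, on which $u$ and $x$ are regular and $f$ has good reduction. Fix an embedding of $\bar k_{0}$ in $\C$. Then $f$ defines a holomorphic family $(f_{t})$ over $V(\C)$. Let $U\subseteq V(\C)$ be the dense open set given by McMullen and Sullivan.

For $m>n\geq0$, let $X_{m,n}\subseteq\PP(\bar F)$ be the finite set of solutions of $f^{m}(z)=f^{n}(z)$. For almost all $t\in V(\C)$, the equation $f_{t}^{m}(z)=f_{t}^{n}(z)$ has exactly $|X_{m,n}|$ distinct solutions. The number of solutions is invariant under topological conjugacy, so it is locally constant on $U$. It therefore equals $|X_{m,n}|$ for every $t\in U$.

A point $t\in U\cap V(\bar k_{0})$ defines a place of $F\bar k=K'\bar k$ over $\bar k$. Let $w_{t}$ be its restriction to $K'$, and extend the place to $\bar K$. Reduction maps $X_{m,n}$ onto the set of solutions of $f_{t}^{m}(z)=f_{t}^{n}(z)$, so by the count above it is injective on $X_{m,n}$. The inertia group in $\Gal(K')$ permutes $X_{m,n}$ and preserves reductions, so it fixes $X_{m,n}$ pointwise. As $m$ and $n$ are arbitrary, $w_{t}$ is unramified in $L_{1}$.

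It remains to arrange the splitting condition. Let $t_{0}\in U$ be any point at which $u$ is not real, and write $x(t_{0})=\lambda_{0}+\mu_{0}u(t_{0})$ with $\lambda_{0},\mu_{0}$ real. The functions $1,u,x$ are linearly independent over $\bar k_{0}$, hence over $\C$. So $x-\lambda_{0}-\mu_{0}u$ has an isolated zero at $t_{0}$. By Rouch\'e's theorem, for rational $\lambda,\mu$ close enough to $\lambda_{0},\mu_{0}$, the function $x-\lambda-\mu u$ has a zero $t\in U$ as close to $t_{0}$ as we wish. This zero lies in $V(\bar k_{0})$, and $\bar x\in k(\bar u)$ at $w_{t}$. The points $t$ obtained in this way are dense in $U$, and the map $t\mapsto w_{t}$ has finite fibers. By \eqref{split}, infinitely many of the $w_{t}$ lie over primes of $K$ that split completely in $K'$.
\end{proof}

The theorem stated in the introduction follows.

\begin{theorem}\label{main}
Let $K$ be a classical field and let $f_{1},\dots,f_{r}\in K(z)$ have degree at least $2$. Let $\OO$ be the backward orbit of a finite subset of $\PP(K)$. Then every field between $K$ and $K(\OO)$ is Hilbertian. If $K$ is a function field, then every field between $K$ and $K(\OO,\Pre(f_{1}),\dots,\Pre(f_{r}))$ is Hilbertian.
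\end{theorem}

\begin{proof}
These extensions are piecewise unramified by Propositions \ref{orbit} and \ref{preper} and Remark \ref{rem}. Apply Proposition \ref{criterion}.
\end{proof}

Finally, we show that the Hilbertianity of $K$ is not enough.

\begin{theorem}\label{counter}
Let $\OO\subseteq\bar\Q$ be the backward orbit of $0$ under $z^{2}+1$. There is a Hilbertian field $K$ of characteristic zero such that $K(\OO)$ is the maximal pro-$2$ extension of $K$. In particular, $K(\OO)$ is not Hilbertian.
\end{theorem}

\begin{proof}
By Stoll \cite{S92}, $W=\Gal(\Q(\OO)/\Q)$ is the full automorphism group of the infinite rooted binary tree. Let $\hat F_{\omega}$ be the free profinite group of countably infinite rank, and let $\pi:\hat F_{\omega}\to\Gamma$ be its maximal pro-$2$ quotient. The group $\Gamma$ has a descending chain of open subgroups with trivial intersection, beginning with $\Gamma$, each of index $2$ in the preceding one. Their cosets form a rooted binary tree on which $\Gamma$ acts faithfully and continuously. So we may identify $\Gamma$ with a closed subgroup of $W$. Let $K_{0}$ be its fixed field in $\Q(\OO)$.

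Now $\pi$ is an epimorphism from a projective profinite group onto $\Gal(\Q(\OO)/K_{0})$. By the realization theorem of Lubotzky and van den Dries \cite[Thm. 23.1.1]{FJ08}, there are a pseudo algebraically closed extension $K$ of $K_{0}$ and an isomorphism $\Gal(K)\cong\hat F_{\omega}$ under which restriction to $\Q(\OO)$ becomes $\pi$. By Roquette's theorem \cite[Cor. 27.3.3]{FJ08}, a pseudo algebraically closed field with absolute Galois group $\hat F_{\omega}$ is Hilbertian.

The field $K(\OO)$ is the fixed field of $\ker\pi$, which is the maximal pro-$2$ extension of $K$. It has no quadratic extension, so $X^{2}-T$ has no irreducible specialization over it.
\end{proof}

\end{document}
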